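\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\Aut{{\rm Aut}}
\def\ad{{\rm ad}\,}
\def\gr{{\rm gr}\,}
\def\Sp{{\rm Sp}}
\def\SL{{\rm SL}}
\def\Frac{{\rm Frac}}
\def\CA{{\cal A}}
\def\CP{{\cal P}}
\def\CO{{\cal O}}
\def\CW{{\cal W}}
\def\CL{{\cal L}}
\def\gm{\mathfrak{m}}
\def\gq{\mathfrak{q}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ov{\overline}

\begin{document}

\title{Non-linearizable finite groups of automorphisms\\
of the second Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite group of automorphisms of the first complex Weyl algebra
$A_1$ is conjugate to a linear group, and the abstract group determines
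the fixed ring. We prove that both statements fail already for $A_2$.
Over an algebraically closed field of characteristic zero, every binary
dihedral group of order $4m\geq 8$ acts on $A_2$ non-linearizably. These
actions come in families with arbitrarily many parameters, and so do the
isomorphism classes of their fixed rings. Each single element of these
groups is linearizable, and each action becomes linearizable on
$A_3=A_2\otimes A_1$ for a suitable linear action on $A_1$. We also give
an automorphism of order $4$ of $A_2(\Q)$ which is linearizable over
$\C$ but not over $\R$.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries on the algebra $\CA$.
\item Twisted copies of the algebra $A_2$.
\item Symbols of ad-nilpotent elements.
\item Non-linearizable actions of the binary dihedral groups.
\item Isomorphisms of the fixed rings.
\item Cyclic subgroups and stable linearization.
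\item An automorphism of order $4$ of $A_2(\Q)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $K$ is an algebraically closed field of characteristic
zero, $K^*:=K\setminus\{0\}$, and $[a,b]:=ab-ba$. Homomorphisms are
algebra homomorphisms over the ground field. The Weyl algebra $A_n$ has
{\em canonical generators} $x_1,\ldots,x_n,y_1,\ldots,y_n$, subject to
$[y_i,x_j]=\delta_{ij}$ and $[x_i,x_j]=[y_i,y_j]=0$. An element $H$ of an
algebra is {\em ad-nilpotent} if the derivation $\ad H:=[H,\cdot\,]$ is
locally nilpotent.

\medskip

{\it Definition}. A finite group of automorphisms of an algebra
$A\simeq A_n$ is {\em linearizable} if it preserves the linear span of
some system of canonical generators of $A$. For $A=A_n$ this means that
the group is conjugate in $\Aut(A_n)$ to a subgroup of $\Sp_{2n}$.

\medskip

Dixmier \cite{Dix} found generators of $\Aut(A_1)$. Over $\C$, Alev
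\cite{Alev} showed that this group is an amalgamated product and that its
finite subgroups are linearizable. Alev, Hodges and Velez \cite{AHV}
proved that, for finite groups $G$ and $H$, $A_1^G\simeq A_1^H$ iff
$G\simeq H$. Much less is known about $\Aut(A_n)$ for $n\geq 2$. As a
model for it, Bavula \cite{Bav} computed the automorphism group of the
algebra of one-sided inverses of a polynomial algebra, and compared the
groups occurring for $n=1$ with infinite general linear groups. A basic
test of such a picture in higher rank is the {\em linearization problem}:
is every finite subgroup linearizable?

The commutative version of the problem has a long history. Reductive group
actions on the affine plane are linearizable (Kambayashi \cite{Kam}).
Schwarz \cite{Sch} found the first non-linearizable reductive actions on
complex affine spaces, and Masuda, Moser-Jauslin and Petrie \cite{MMP}
found examples with finite groups. Kraft and Russell \cite{KR} proved that
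a reductive action on $\C^3$ which fixes a variable is linearizable, and
conjectured the same for actions which normalize a variable. For a recent
example on free metabelian algebras, see Naurazbekova and Umirbaev
\cite{NU}.

We solve the linearization problem for $A_2$, in the negative. By Alev's
theorem, the rank cannot be lowered. Since $A_2$ is the ring of
differential operators on the plane, Kambayashi's theorem shows that no
example can be obtained by lifting an action on the underlying affine
space. To our knowledge, no non-linearizable finite group action on $A_2$
was known.

Let $G$ be the binary dihedral group of order $4m$, $m\geq 2$. Let
$a\in K(t)$ be a nonzero sum of simple fractions $\lambda_c/(t-c)$ whose
poles have distinct nonzero squares. We attach to $a$ a faithful action of
$G$ on an algebra $A(a)\simeq A_2$, and prove the following.

\begin{itemize}
\item (Theorem \ref{main}) {\em The action of $G$ on $A(a)$ is not
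linearizable.}
\item (Theorem \ref{fixed}) {\em The ring $A(a)^G$ determines the squares
of the poles of $a$ up to a common factor.} So $\Aut(A_2(\C))$ contains
continuum many copies of $G$ with pairwise non-isomorphic fixed rings.
\item (Theorem \ref{stable}) {\em Every cyclic subgroup of $G$ is
linearizable on $A(a)$. For a suitable linear action of $G$ on $A_1$, the
action on $A(a)\otimes A_1$ is linearizable.}
\item (Theorem \ref{real}) {\em The algebra $A_2(\Q)$ has an automorphism
of order $4$ which is linearizable over $\C$ but not over $\R$.}
\end{itemize}

{\it Example}. Let $A_2=\C\langle t,p,x,y\rangle$ with $[p,t]=[y,x]=1$.
Put
\begin{equation}\label{example}
\Phi_0:=\frac{\bigl(x+\frac12(t^3+3t)\,y\bigr)^4}{t^2+1},\qquad
\begin{array}{l}
\rho_0:(t,p,x,y)\mapsto(t,p,y,-x),\\[2pt]
\sigma_0:(t,p,x,y)\mapsto(-t,-p,ix,-iy).
\end{array}
\end{equation}
All denominators cancel in
$\rho_1:=\exp(-\ad\Phi_0)\,\rho_0\,\exp(\ad\Phi_0)$, so that $\rho_1$ is
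an automorphism of $A_2$. The automorphisms $\rho_1$ and $\sigma_0$
generate a quaternion group of order $8$ which is not linearizable
(Section \ref{REAL}).

\medskip

The proof has two parts. In the first, we view $A_2$ over the affine line
with coordinate $t$, and reglue it at finitely many points by shears that
have a pole there. The shears are chosen symmetrically, so that $G$ acts
on the result. By interpolation, the result is again isomorphic to $A_2$
(Proposition \ref{twist}). Regluing over a line goes back to Schwarz
\cite{Sch} and Kraft and Schwarz \cite{KS}. Our groups send $t$ to
$\pm t$, so the setting is the Weyl algebra analogue of the one in the
conjecture of Kraft and Russell.

In the second part we show that the regluing leaves very few invariant
ad-nilpotent elements:
\begin{itemize}
\item (Theorem \ref{nil}) {\em The ad-nilpotent elements of $A(a)^G$ are
exactly the polynomials in $t^2$.}
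\end{itemize}
If the action were linearizable, two such elements would fail to commute.
As in the work of Dixmier \cite{Dix} and Makar-Limanov \cite{ML}, we pass
to an associated graded algebra, where an ad-nilpotent element gives a
locally nilpotent derivation. The main step is to compute this graded
algebra at a reglued point $c$ (Proposition \ref{symbols}). The
computation shows that $t-c$ has only multiple zeros along a generic orbit
of the derivation. A non-constant polynomial cannot have two values of
this kind, and so the derivation kills $t$.

Section \ref{PREL} fixes the notation. Sections \ref{TWIST} and
\ref{SYMB} contain the construction and the computation of symbols; no
group is involved there. The four main results are proved in Sections
\ref{MAIN}--\ref{REAL}. We do not decide whether every finite {\em cyclic}
subgroup of $\Aut(A_2(\C))$ is linearizable.

\section{Preliminaries on the algebra $\CA$}\label{PREL}

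This section introduces a localization $\CA$ of $A_2$, its filtrations,
and the facts on derivations that are needed later.

Write $A_2=K\langle t,p,u,v\rangle$, where $[p,t]=[v,u]=1$ and the other
pairs of generators commute. For $c\in K$, let $\CO_c\subset K(t)$ be the
local ring of the point $t=c$. Put
$$\CA:=\bigoplus_{i,j,l\geq0}K(t)\,u^iv^jp^l,\qquad
\CA_c:=\bigoplus_{i,j,l\geq0}\CO_c\,u^iv^jp^l,\qquad
\CW:=\bigoplus_{i,j\geq0}K(t)\,u^iv^j .$$
Here $\CA$ is the localization of $A_2$ at $K[t]\setminus\{0\}$, and
$\CA_c$ and $\CW$ are subalgebras of it. Clearly,
$A_2=\bigcap_{c\in K}\CA_c$.

\medskip

{\bf The automorphisms $E_\Phi$}. Let $\Phi$ be a polynomial over $K(t)$
in pairwise commuting $K(t)$-linear forms in $u,v$. The derivation
$\ad\Phi$ kills $K(t)$, its square kills $u$ and $v$, and
$[\Phi,p]\in\CW$. So $\Phi$ is ad-nilpotent in $\CA$, and
$E_\Phi:=\exp(\ad\Phi)$ is an automorphism of $\CA$ that fixes $K(t)$. We
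use the following rules without comment:
\begin{itemize}
\item $gE_\Phi g^{-1}=E_{g(\Phi)}$ for $g\in\Aut(\CA)$;
\item $E_{\Phi+\Psi}=E_\Phi E_\Psi$ if $[\Phi,\Psi]=0$;
\item $E_\Phi(B)=B$ for every subalgebra $B$ that contains $\Phi$.
\end{itemize}
The same holds in $\CA\otimes A_1$ for linear forms in $u$, $v$ and the
generators of $A_1$.

\medskip

{\bf Symbols}. For an integer $k\geq1$, give $K(t)^*$, $u$, $v$, $p$ the
weights $0$, $1$, $k$, $k+1$. Let $d_k(f)$ be the largest weight of a
monomial $u^iv^jp^l$ that occurs in $f\in\CA$. This defines a filtration
of $\CA$ whose associated graded algebra is the polynomial algebra
$$\CP:=K(t)[u,v,p].$$
We write $\deg:=d_1$. The {\em symbol} $\ov f\in\CP$ of $f\neq0$ is its
leading form for $\deg$. We have $\ov{fg}=\ov f\,\ov g$ and
$\deg[f,g]\leq\deg f+\deg g-2$. The component of $[f,g]$ of the latter
degree is $\{\ov f,\ov g\}$, where
$$\{F,F'\}:=F_pF'_t-F_tF'_p+F_vF'_u-F_uF'_v$$
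and the subscripts denote partial derivatives.

For a subalgebra $B\subseteq\CA$, let $\gr B\subseteq\CP$ be the $K$-span
of the symbols of its elements. It is a Poisson subalgebra. Let $H,f\in B$
be nonzero and $D:=\{\ov H,\cdot\,\}$. By induction on $j$,
\begin{equation}\label{iterate}
\mbox{if }D^j\ov f\neq0,\mbox{ then }D^j\ov f
\mbox{ is the symbol of }(\ad H)^jf .
\end{equation}
In particular, if $H$ is ad-nilpotent in $B$, then $D$ is locally
nilpotent on $\gr B$.

\medskip

{\bf Locally nilpotent derivations}. Let $\Gamma$ be a commutative domain
that contains $\Q$, and let $D$ be a locally nilpotent derivation of
$\Gamma$. Then $\exp(\xi D):\Gamma\to\Gamma[\xi]$ is an injective ring
homomorphism which carries $D$ to $d/d\xi$. Comparing degrees in $\xi$, we
see that the factors of a nonzero element of $\ker D$ lie in $\ker D$.

\begin{theorem}\label{vasc}
{\rm (Vasconcelos \cite{Vas}; see also \cite{vdE}, Section 1.3)} Let
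$\Gamma_0\subseteq\Gamma$ be an integral extension of commutative domains
that contain $\Q$. A derivation of $\Gamma$ which restricts to a locally
nilpotent derivation of $\Gamma_0$ is locally nilpotent.
\end{theorem}

\begin{lemma}\label{binary}
Let $F\in K(t)[u,v]$ be a nonzero form of degree $n>0$ such that
$\{F,\cdot\,\}$ is locally nilpotent on $K(t)[u,v]$. Then $F=b\ell^n$ for
some $b\in K(t)$ and $\ell\in K(t)u+K(t)v$.
\end{lemma}

{\it Proof}. Over the algebraic closure of $K(t)$, the form $F$ is a
product of linear forms. All of them are killed by
$F_v\partial_u-F_u\partial_v$. This derivation is nonzero, so the linear
forms are proportional. Thus $F=bv^n$ or $F=b(u+\kappa v)^n$. The elements
$b$ and $nb\kappa$ are coefficients of $F$, so they lie in $K(t)$. $\Box$

\section{Twisted copies of the algebra $A_2$}\label{TWIST}

Here we reglue $A_2$ at finitely many points and show that its isomorphism
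class does not change. Fix an integer $N\geq3$.

\medskip

{\it Definition}. Let $\Sigma\subset K$ be a finite set. For each
$c\in\Sigma$, choose $\lambda_c\in K^*$ and $w_c\in\{u,v\}$. Put
$$\Phi_c:=\frac{\lambda_c\,w_c^N}{t-c},\quad
B_c:=E_{\Phi_c}(\CA_c)\quad(c\in\Sigma);\qquad
B_c:=\CA_c\quad(c\notin\Sigma).$$
We call $A:=\bigcap_{c\in K}B_c$ a {\em twisted copy of $A_2$ with support
$\Sigma$}.

\medskip

The $K(t)$-linear automorphism $u\mapsto v$, $v\mapsto-u$, $p\mapsto p$
preserves $\deg$ and each $\CA_c$. It reduces local statements at a point
with $w_c=v$ to the case $w_c=u$. In that case $B_c$ contains $u$ and
$E_{\Phi_c}(v)=v-N\lambda_cu^{N-1}/(t-c)$. Therefore, in both cases,
\begin{equation}\label{small}
(t-c)u,\ (t-c)v\in B_c .
\end{equation}

\begin{lemma}\label{jet}
Let $c\in\Sigma$ and $w_c=u$. Suppose that $\alpha\in\CO_c^*$,
$\beta\in(t-c)^2\CO_c$ and $b\in K(t)$ satisfy
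$b\alpha^N-\lambda_c/(t-c)\in\CO_c$. Then $E_\Phi(\CA_c)=B_c$ for
$\Phi:=b(\alpha u+\beta v)^N$. If $w_c=v$, the same holds with $u$ and $v$
interchanged.
\end{lemma}

{\it Proof}. Put $\Phi':=b\alpha^Nu^N$. The element $\Phi'-\Phi_c$ lies in
$\CA_c$ and commutes with $\Phi_c$, so $E_{\Phi'}(\CA_c)=B_c$. By
(\ref{small}), the element $\Psi:=\beta v^2/(2\alpha)$ lies in
$\CA_c\cap B_c$. So $E_\Psi$ preserves both algebras. Since
$E_\Psi(\alpha u)=\alpha u+\beta v$, we have
$E_\Phi=E_\Psi E_{\Phi'}E_\Psi^{-1}$, and the result follows. $\Box$

\begin{proposition}\label{twist}
Every twisted copy $A$ of $A_2$ is equal to $E_\Phi(A_2)$ for some $\Phi$.
In particular,
$$A\simeq A_2,\qquad \CO_cA=B_c,\qquad K(t)A=\CA,\qquad A\cap K(t)=K[t],$$
and $[p',t]=1$ for some $p'\in A$.
\end{proposition}

{\it Proof}. By the Chinese Remainder Theorem, there are
$\alpha,\beta\in K[t]$ such that, for all $c\in\Sigma$,
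$$(\alpha,\beta)\equiv
\begin{cases}(1,0)&\text{if }w_c=u,\\ (0,1)&\text{if }w_c=v,\end{cases}
\quad\mod (t-c)^2 .$$
Put $\Phi:=\bigl(\sum_{c\in\Sigma}\lambda_c/(t-c)\bigr)(\alpha u+\beta
v)^N$. Then $E_\Phi(\CA_c)=B_c$ for all $c\in K$. This holds by Lemma
\ref{jet} if $c\in\Sigma$, and because $\Phi\in\CA_c$ if $c\notin\Sigma$.
Intersecting over $c$ gives $E_\Phi(A_2)=A$. The other statements follow
since $E_\Phi$ fixes $K(t)$. $\Box$

\section{Symbols of ad-nilpotent elements}\label{SYMB}

The goal of this section is Theorem \ref{rigid}. By (\ref{iterate}), it
applies to the symbol of every ad-nilpotent element of $A$ of positive
degree.

\begin{theorem}\label{rigid}
Let $A$ be a twisted copy of $A_2$ whose support has at least two points.
Let $F\in\gr A$ be a nonzero homogeneous element of degree $n>0$ such that
$\{F,\cdot\,\}$ is locally nilpotent on $\gr A$. Then $F=b\ell^n$ for some
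$b\in K(t)$ and $\ell\in K(t)u+K(t)v$.
\end{theorem}

The proof is given at the end of the section. First we find generators of
$\gr B_c$.

\medskip

{\bf The algebra $B_c$}. Fix $c\in\Sigma$ with $w_c=u$. Put $\CO:=\CO_c$,
$\tau:=(t-c)/(N\lambda_c)$ and $\pi:=N\lambda_cp$. Then $[\pi,\tau]=1$ and
$\Phi_c=u^N/(N\tau)$. Hence
\begin{equation}\label{basis}
B_c=\bigoplus_{i,j,l\geq0}\CO\,u^iV^jQ^l,\qquad
V:=E_{\Phi_c}(v)=v-\frac{u^{N-1}}{\tau},\qquad
Q:=E_{\Phi_c}(N\pi)=N\pi+\frac{u^N}{\tau^2}.
\end{equation}
The symbols of $u$, $V$, $Q$ are algebraically dependent over $K(t)$.
Cancelling leading terms gives three more elements of $B_c$:
\begin{align*}
g_1&:=\tau V+u^{N-1}=\tau v,\\
g_2&:=\tau Q+uV=N\tau\pi+uv,\\
g_3&:=u^{N-2}Q-V^2
 =Nu^{N-2}\pi+2\tau^{-1}u^{N-1}v-v^2+(N-1)\tau^{-1}u^{N-2}.
\end{align*}
We compare $\deg$ with the function $d:=d_{N-1}$:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
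 &u&V&Q&g_1&g_2&g_3\\ \hline
d&1&N-1&N&N-1&N&2N-2\\
\deg&1&N-1&N&1&2&N
\end{array}
\end{equation}
So $d-\deg$ is $0$ on $u,V,Q$, and it is $N-2$ on $g_1,g_2,g_3$.

The expressions for $V$ and $Q$ in (\ref{basis}) are $d$-homogeneous. We
use the same letters for the corresponding elements of $\CP$. The elements
$u,V,Q$ of $\CP$ are algebraically independent over $K(t)$. So the
associated graded algebra of $B_c$ for $d$ is the polynomial ring
$$R:=\CO[u,V,Q]\subset\CP=R[\tau^{-1}].$$
The $d$-leading forms of $g_1,g_2,g_3$ are
$$\gamma_1=\tau V+u^{N-1},\qquad\gamma_2=\tau Q+uV,\qquad
\gamma_3=u^{N-2}Q-V^2 .$$
They are the $2\times2$ minors of the matrix
$$M:=\begin{pmatrix}\tau&u^{N-2}&V\\ -u&V&Q\end{pmatrix}.$$
Let $I$ be the ideal of $R$ that they generate. Then $I\CP$ is the ideal
$(v,p)$ of $\CP$. The next lemma is a standard type of statement about
perfect ideals of height two (compare \cite{Avr}), and we include its
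proof.

\begin{lemma}\label{powers}
$R\cap(v,p)^k=I^k$ for all $k\geq0$.
\end{lemma}

{\it Proof}. We have to show that $\tau$ is not a zero divisor on $R/I^k$
for $k\geq1$. The ring $R$ is regular and factorial. The entries of $M$
generate the maximal ideal $\gm:=(\tau,u,V,Q)$, which has height $4$. A
prime ideal that contains $I$ and $\tau$ contains $u$ and $V$, so it has
height at least $3$. Since $I\CP=(v,p)$, the ideal $I$ has height $2$. It
suffices to prove that all associated primes of $R/I^k$ have height $2$.

Let $\gq\neq\gm$ be a prime ideal. Some entry of $M$ is a unit of $R_\gq$.
So row and column operations over $R_\gq$ bring $M$ to the form
\begin{equation}\label{normal}
\begin{pmatrix}1&0&0\\0&f&g\end{pmatrix},\qquad I_\gq=(f,g).
\end{equation}
If $\gq\supseteq I$, then $f,g$ is a regular sequence, and so
$R_\gq/I_\gq^k$ is Cohen--Macaulay. Hence every associated prime other
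than $\gm$ has height $2$.

It remains to exclude $\gm$. Let $L_1,L_2\in R[T_1,T_2,T_3]$ be the linear
forms whose coefficients are the rows of $M$. They are irreducible and
non-associate, so they form a regular sequence. Let $S_k$ be the component
of degree $k$ of $R[T_1,T_2,T_3]/(L_1,L_2)$. The Koszul complex gives a
free resolution of the $R$-module $S_k$ of length at most $2$. By the
Auslander--Buchsbaum formula, $S_k$ has depth at least $2$ at $\gm$.

The substitution $(T_1,T_2,T_3)\mapsto(\gamma_3,-\gamma_2,\gamma_1)$ kills
$L_1$ and $L_2$, and gives a surjection $S_k\to I^k$. It is bijective at
every $\gq\neq\gm$. Indeed, in (\ref{normal}) either $f,g$ is a regular
sequence or one of $f,g$ is a unit, and in both cases
$R_\gq[T_2,T_3]/(fT_2+gT_3)$ is the Rees algebra of $(f,g)$. So the kernel
is supported at $\gm$, and it is zero by the bound on the depth. Thus
$R/I^k$ has projective dimension at most $3$. Its depth at $\gm$ is then
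at least $1$, as required. $\Box$

\begin{proposition}\label{symbols}
The $\CO$-algebra $\gr B_c$ is generated by the six elements
$$u,\quad\tau^{-1}u^{N-1},\quad\tau^{-2}u^N,\quad\tau v,\quad
N\tau\pi+uv,\quad Nu^{N-2}\pi+2\tau^{-1}u^{N-1}v .$$
In particular, $\gr B_c\subseteq\CO[\tau^{-1}u,\ \tau v,\ \tau\pi]$.
\end{proposition}

{\it Proof}. Since $N\geq3$, these elements are, up to sign, the symbols
of $u,V,Q,g_1,g_2,g_3$. Let $B^{(n)}$ be the left $\CO$-module spanned by
those products of $u,V,Q,g_1,g_2,g_3$ that have $\deg\leq n$. It suffices
to show that every nonzero $f\in B_c$ with $\deg f\leq n$ lies in
$B^{(n)}$. We fix $n$ and use induction on $e:=d(f)$.

Let $\widetilde f\in R$ be the $d$-leading form of $f$. If $u^iv^jp^l$
occurs in $\widetilde f$, then
$$i+(N-1)j+Nl=e\qquad\mbox{and}\qquad i+j+2l\leq n ,$$
and so $(N-2)(j+l)\geq e-n$. Let $k\geq0$ be the least integer such that
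$(N-2)k\geq e-n$. Then $\widetilde f\in(v,p)^k$, and Lemma \ref{powers}
gives $\widetilde f\in I^k$. The $\gamma_i$ are $d$-homogeneous. So
$\widetilde f$ is an $\CO$-linear combination of products
$u^iV^jQ^l\gamma_{i_1}\cdots\gamma_{i_k}$ of $d$-degree $e$.

Let $f'\in B_c$ be the same combination of the products
$u^iV^jQ^lg_{i_1}\cdots g_{i_k}$. By (\ref{table}), each of these products
has $\deg$ equal to $e-(N-2)k\leq n$. So $f'\in B^{(n)}$. Either $f=f'$,
or $d(f-f')<e$ and $\deg(f-f')\leq n$. This completes the induction.

For the last statement, put $X:=\tau^{-1}u$, $Y:=\tau v$ and $Z:=\tau\pi$.
The six generators are
$$\tau X,\quad\tau^{N-2}X^{N-1},\quad\tau^{N-2}X^N,\quad Y,\quad NZ+XY,
\quad\tau^{N-3}X^{N-2}(NZ+2XY).\quad\Box$$

\begin{corollary}\label{val}
Let $A$ be a twisted copy of $A_2$, and let $c$ be a point of its support.
Let $\nu$ be an integer valued valuation of $\Frac(\CP)$ which is trivial
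on $K$, non-negative on $\gr A$, and satisfies $\nu(t-c)=1$. Then
$\nu(F_p)>0$ for all $F\in\gr A$.
\end{corollary}

{\it Proof}. We may assume that $w_c=u$. On $K(t)$, the valuation $\nu$ is
the order at $c$. Since $B_c=\CO A$, it is non-negative on $\gr B_c$. From
$\nu(\tau^{-1}u^{N-1})\geq0$ we get $\nu(u)>0$, and hence $\nu(u)\geq1$.
So $\nu(X)\geq0$. As $Y$ and $NZ+XY$ lie in $\gr B_c$, also $\nu(Y)\geq0$
and $\nu(Z)\geq0$. Thus $\nu$ is non-negative on $\CO[X,Y,Z]$. By
Proposition \ref{symbols}, $F$ lies in this ring, and therefore
$F_p\in\tau\,\CO[X,Y,Z]$. $\Box$

\medskip

{\bf Proof of Theorem \ref{rigid}}. Put $D:=\{F,\cdot\,\}$, so that
$Dt=F_p$. Suppose that $F_p\neq0$. Since $K(t)\,\gr A=\CP$, the algebras
$\gr A$ and $\CP$ have the same field of fractions. Let $L$ be its
algebraic closure. The injective $K$-algebra homomorphism
$$\iota:=\exp(\xi D):\gr A\to L[\xi]$$
extends to an embedding $\Frac(\CP)\to L(\xi)$. The polynomial
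$T:=\iota(t)$ has derivative $T'=\iota(F_p)\neq0$. Let $r\geq1$ be its
degree.

Let $c\in\Sigma$, and suppose that $\xi_0\in L$ is a simple root of $T-c$.
The valuation $\nu(f):={\rm ord}_{\xi_0}\iota(f)$ satisfies the hypotheses
of Corollary \ref{val}. But $\nu(F_p)={\rm ord}_{\xi_0}T'=0$, which
contradicts the corollary. So all roots of $T-c$ are multiple.

Hence $T-c$ has at most $r/2$ distinct roots. Counted with multiplicity,
$T'$ has at least $r/2$ roots among them. Two different points of $\Sigma$
give disjoint sets of roots. So $T'$ has at least $r$ roots, although its
degree is $r-1$. This contradiction shows that $F_p=0$.

Thus $F\in K(t)[u,v]$, and $D$ is $K(t)$-linear. So $D$ is locally
nilpotent on $K(t)\,\gr A=\CP$, and it preserves $K(t)[u,v]$. Now apply
Lemma \ref{binary}. $\Box$

\section{Non-linearizable actions of the binary dihedral groups}
\label{MAIN}

We now choose the twisted copy symmetrically and prove the main result,
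Theorem \ref{main}.

\medskip

{\bf The group $G$}. Let $m\geq2$ and $N:=2m$. Let $\zeta\in K$ be a
primitive $N$-th root of unity. Define automorphisms of $\CA$ by
$$\rho:(t,p,u,v)\mapsto(t,p,\zeta u,\zeta^{-1}v),\qquad
\sigma:(t,p,u,v)\mapsto(-t,-p,v,-u).$$
Then $\rho^{2m}=1$, $\sigma^2=\rho^m$ and
$\sigma\rho\sigma^{-1}=\rho^{-1}$. The group
$G:=\langle\rho,\sigma\rangle$ is the binary dihedral group of order $4m$.
It preserves $\deg$, and it acts on $\CP$ by the same formulas.

\medskip

{\bf The algebra $A(a)$}. Let $C\subset K^*$ be a finite non-empty set
with $C\cap(-C)=\emptyset$, and let
$$a=\sum_{c\in C}\frac{\lambda_c}{t-c},\qquad\lambda_c\in K^* .$$
Let $A(a)$ be the twisted copy of $A_2$ with support $C\cup(-C)$ given by
$$\Phi_c:=\frac{\lambda_cu^N}{t-c},\qquad
\Phi_{-c}:=\sigma(\Phi_c)=-\frac{\lambda_cv^N}{t+c}\qquad(c\in C).$$
The automorphism $\rho$ fixes these elements, and $\sigma$ interchanges
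$\Phi_c$ and $\Phi_{-c}$. So $\rho(B_c)=B_c$ and $\sigma(B_c)=B_{-c}$ for
all $c\in K$. Hence $G$ acts on $A(a)\simeq A_2$. The action is faithful,
since $\CA$ is a localization of $A(a)$.

\begin{theorem}\label{main}
The action of $G$ on $A(a)\simeq A_2$ is not linearizable.
\end{theorem}

We first find the ad-nilpotent elements of the fixed ring, and then
compare them with those of a linear action.

\begin{lemma}\label{noform}
No nonzero element $b\ell^n$ of $\CP$, where $b\in K(t)$,
$\ell\in K(t)u+K(t)v$ and $n>0$, is $G$-invariant.
\end{lemma}

{\it Proof}. If $\rho$ fixes $b\ell^n$, then it preserves the line
$K(t)\ell$. Since $\zeta\neq\zeta^{-1}$, this line is $K(t)u$ or $K(t)v$.
These two lines are interchanged by $\sigma$. $\Box$

\begin{theorem}\label{nil}
The set of ad-nilpotent elements of the algebra $A(a)^G$ is $K[t^2]$.
\end{theorem}

{\it Proof}. Put $A:=A(a)$. The elements of $K[t^2]$ are invariant and
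ad-nilpotent. Conversely, let $H\neq0$ be ad-nilpotent in $A^G$. Averaging
over $G$ shows that $\gr(A^G)=(\gr A)^G$, and $\gr A$ is integral over
this ring. By (\ref{iterate}) and Theorem \ref{vasc}, the derivation
$\{\ov H,\cdot\,\}$ is locally nilpotent on $\gr A$. The support of $A$
has at least two points. So Theorem \ref{rigid} and Lemma \ref{noform}
give $\deg H=0$. Then $H\in(A\cap K(t))^G=K[t^2]$. $\Box$

\begin{lemma}\label{linear}
Let $A$ be a second Weyl algebra over an arbitrary field of characteristic
zero. Let $z\in\Aut(A)$ have order $2$, and suppose that $z(t)=t$ and
$[p',t]=1$ for some $t,p'\in A$. Let $G'\subset\Aut(A)$ be a linearizable
finite group which contains $z$ and is generated by elements with square
$z$. Then $A^{G'}$ contains two ad-nilpotent elements of $A$ that do not
commute.
\end{lemma}

{\it Proof}. Let $W$ be a $G'$-stable span of canonical generators. It is
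a symplectic space for the commutator. The element $z$ is central in $G'$.
So its eigenspaces $W_+$ and $W_-$ in $W$ are $G'$-stable and
non-degenerate, and $W_-\neq0$.

Suppose that $W_+=0$. Identify $A$ with the symmetric algebra of $W$ by
symmetrization. Then $A^z$ consists of the even polynomials. By the Moyal
formula, $[f,g]$ is a linear combination of products of a partial
derivative of $f$ of odd order and a partial derivative of $g$ of odd
order. So, if $f$ and $g$ are even, $[f,g]$ has zero constant term. On the
other hand, $t$ and $\frac12(p'+z(p'))$ lie in $A^z$ and have a nonzero
scalar commutator. This is a contradiction.

Thus $\dim W_+=2$. Each of the given generators of $G'$ acts on $W_+$ as
an element of $\SL(W_+)$ with square $1$, that is, as $\pm1$. Choose
$X,Y\in W_+$ with $[Y,X]=1$. Then $X^2$ and $Y^2$ are invariant and
ad-nilpotent, and $[Y^2,X^2]=4XY+2\neq0$. $\Box$

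\medskip

{\bf Proof of Theorem \ref{main}}. The group $G$ is generated by $\sigma$
and $\sigma\rho$. Both have square $z:=\rho^m$, and $z$ fixes $t$. By
Proposition \ref{twist}, $[p',t]=1$ for some $p'\in A(a)$. If $G$ were
linearizable, Lemma \ref{linear} would contradict Theorem \ref{nil}.
$\Box$

\section{Isomorphisms of the fixed rings}\label{FIXED}

In this section we recover the poles of $a$ from the abstract algebra
$A(a)^G$. Put $s:=t^2$. All these fixed rings have the same localization
$\CA^G$ at $K[s]\setminus\{0\}$, so their skew fields of fractions do not
distinguish them.

\begin{theorem}\label{fixed}
Let $a$ and $a'$ be as in Section \ref{MAIN}, with sets of poles $C$ and
$C'$. If $A(a)^G\simeq A(a')^G$, then there is $\mu\in K^*$ such that
$\{c^2\,|\,c\in C\}=\{\mu c^2\,|\,c\in C'\}$.
\end{theorem}

The centralizer of $s$ in $\CA$ is $\CW$. So its centralizer in $A(a)^G$
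is $\Lambda:=A(a)\cap\CW^G$, and $K(s)\otimes_{K[s]}\Lambda=\CW^G$. Let
$\CL(a)$ be the set of all $H\in\Lambda$ such that $\ad H$ is a locally
finite operator on the $K(s)$-vector space $\CW^G$. Put
$$h:=\tfrac12(uv+vu),\qquad q_a(s):=\prod_{c\in C}(s-c^2),\qquad
\theta_a:=t\,q_a(s)\,h .$$

\begin{lemma}\label{finite}
$\CL(a)=K[s]\oplus K[s]\theta_a$.
\end{lemma}

{\it Proof}. Suppose that $H\in\CL(a)$ and $\deg H>2$. The derivation
$D:=\{\ov H,\cdot\,\}$ raises degrees. For $f\in\CW^G$, the elements
$(\ad H)^jf$ have bounded degree. By (\ref{iterate}), $D$ is locally
nilpotent on $\gr(\CW^G)=K(t)[u,v]^G$. By Theorem \ref{vasc}, it is
locally nilpotent on $K(t)[u,v]$. This contradicts Lemmas \ref{binary} and
\ref{noform}.

Conversely, if $H\in\Lambda$ and $\deg H\leq2$, then $\ad H$ does not
raise degrees, and so it is locally finite. Thus $\CL(a)$ consists of the
elements of $\Lambda$ of degree at most $2$.

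Since $N\geq4$, the $\rho$-invariant elements of $\CW$ of degree at most
$2$ are $b_0+b_1h$ with $b_0,b_1\in K(t)$. As $\sigma(h)=-h$, such an
element is $G$-invariant iff $b_0$ is even and $b_1$ is odd. At a point
$c\in C$, in the notation of (\ref{basis}),
$$b_0+b_1h=(b_0+\tfrac12b_1)+b_1uV+b_1\tau^{-1}u^N .$$
This lies in $B_c$ iff $b_0\in\CO_c$ and $b_1\in(t-c)\CO_c$. Applying
$\sigma$ gives the same condition at $-c$. At any other point the
condition is that $b_0$ and $b_1$ are regular. Altogether, the conditions
are $b_0\in K[s]$ and $b_1\in t\,q_a(s)K[s]$. $\Box$

\medskip

{\bf Proof of Theorem \ref{fixed}}. Let $\varphi:A(a)^G\to A(a')^G$ be an
isomorphism. By Theorem \ref{nil}, $\varphi(K[s])=K[s]$. So
$\varphi(s)=\mu s+\eta$ with $\mu\in K^*$ and $\eta\in K$. Therefore
$\varphi$ matches the centralizers of $s$, induces an automorphism of
$\CW^G$, and maps $\CL(a)$ onto $\CL(a')$. By Lemma \ref{finite},
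$\varphi(\theta_a)\in K[s]+\kappa\,\theta_{a'}$ for some $\kappa\in K^*$.

We have $[h,u^iv^j]=(i-j)u^iv^j$. So the $K(t)$-linear operator
$(\ad\theta_a)^2$ on $\CW$ is diagonal, with eigenvalues
$(i-j)^2s\,q_a(s)^2$. The element $f:=u^N+v^N$ of $\CW^G$ is an
eigenvector with eigenvalue $N^2s\,q_a(s)^2$. Hence $\varphi(f)$ is an
eigenvector of $\kappa^2(\ad\theta_{a'})^2$ with eigenvalue
$N^2\varphi(s\,q_a(s)^2)$. It follows that
$$(\mu s+\eta)\,q_a(\mu s+\eta)^2\in K^*\,s\,q_{a'}(s)^2 .$$
Each side has exactly one simple root, so $\eta=0$. Comparing the double
roots gives the result. $\Box$

\begin{corollary}\label{moduli}
For each $r\geq1$, consider the $r$-parameter family of functions
$$a=\frac1{t-1}+\sum_{i=1}^r\frac1{t-c_i},$$
where $0,1,c_1^2,\ldots,c_r^2$ are distinct. Each isomorphism class of
rings $A(a)^G$ occurs only finitely often in this family. In particular,
$\Aut(A_2)$ contains $|K|$ pairwise non-conjugate copies of $G$, with
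pairwise non-isomorphic fixed rings.
\end{corollary}

{\it Proof}. Only finitely many multiples of a finite subset of $K^*$
contain $1$, so the first statement follows from Theorem \ref{fixed}.
Conjugate subgroups have isomorphic fixed rings. $\Box$

\section{Cyclic subgroups and stable linearization}\label{STABLE}

The obstruction of Section \ref{MAIN} disappears if the group is made
cyclic or if the algebra is enlarged. Let $G$ act linearly on
$A_1=K\langle u_1,v_1\rangle$, $[v_1,u_1]=1$, by
$$\rho:(u_1,v_1)\mapsto(\zeta u_1,\zeta^{-1}v_1),\qquad
\sigma:(u_1,v_1)\mapsto(-v_1,u_1).$$

\begin{theorem}\label{stable}
\begin{enumerate}
\item Every cyclic subgroup of $G$ is linearizable on $A(a)$.
\item There is a $G$-equivariant isomorphism
$A_2\otimes A_1\simeq A(a)\otimes A_1$. So the action of $G$ on
$A(a)\otimes A_1\simeq A_3$ is linearizable.
\end{enumerate}
\end{theorem}

{\it Proof}. Choose $\alpha\in K[t]$ such that $\alpha(c)=1$ and
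$\alpha\equiv0\mod(t+c)^2$ for all $c\in C$. Put $\beta(t):=\alpha(-t)$.

1. The group $G$ acts linearly on the subalgebra $A_2$ of $\CA$. So, for
$g\in G$, it suffices to find an automorphism of $\CA$ which commutes with
$g$ and maps $\CA_c$ onto $B_c$ for every $c\in K$.

Let $g$ be a power of $\rho$. Choose $b\in a+K[t]$ that vanishes to order
at least $N$ at the points of $-C$. Put $\Phi:=bu^N$ and
$\Psi:=a(-t)v^N$. Then $E_\Phi E_\Psi$ commutes with $\rho$. For $c\in C$,
we have $E_\Psi(\CA_c)=\CA_c$ and $E_\Phi(\CA_c)=B_c$. For $c\in-C$, we
have $E_\Psi(\CA_c)=B_c$, and $\Phi\in B_c$ by (\ref{small}). At the other
points both factors preserve $\CA_c$. So $E_\Phi E_\Psi$ has the required
properties.

Let $g=\sigma\rho^j$, and let $i\in K$ satisfy $i^2=-1$. The linear form
$\ell:=\alpha u+i\zeta^j\beta v$ satisfies $g(\ell)=-i\ell$. So
$\Phi:=\bigl(a(t)+(-1)^ma(-t)\bigr)\ell^N$ is $g$-invariant. The equality
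$E_\Phi(\CA_c)=B_c$ holds for $c\in C$ by Lemma \ref{jet}. Applying $g$
gives it for $c\in-C$. At the other points $\Phi\in\CA_c$.

2. The linear forms $U:=\alpha u+\beta u_1$ and
$\sigma(U)=\beta v-\alpha v_1$ commute. So
$$\Phi:=aU^N+\sigma(aU^N)$$
is an ad-nilpotent element of $\CA\otimes A_1$. It is $G$-invariant,
because $\rho(U)=\zeta U$.

Let $c\in C$. The second summand of $\Phi$ lies in $\CA_c\otimes A_1$ and
commutes with the first. By (\ref{small}), the element
$\Psi:=\alpha^{-1}\beta vu_1$ lies in both $\CA_c\otimes A_1$ and
$B_c\otimes A_1$. Also $E_\Psi(\alpha u)=U$. Hence
$$E_\Phi(\CA_c\otimes A_1)
=E_\Psi E_{a\alpha^Nu^N}E_\Psi^{-1}(\CA_c\otimes A_1)=B_c\otimes A_1 .$$
Applying $\sigma$ gives the same equality at $-c$, and it is clear at the
other points. So the $G$-equivariant automorphism $E_\Phi$ maps
$A_2\otimes A_1$ onto $A(a)\otimes A_1$. $\Box$

\section{An automorphism of order $4$ of $A_2(\Q)$}\label{REAL}

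We return to the example (\ref{example}), with $K=\C$ and $N=4$. Over
$\R$, complex conjugation takes over the role of $\sigma$ in Lemma
\ref{noform}, and a cyclic group suffices.

\begin{theorem}\label{real}
The map $\rho_1=E_{\Phi_0}^{-1}\rho_0E_{\Phi_0}$ restricts to an
automorphism of $A_2(\Q)$ of order $4$. It is linearizable over $\C$ but
not over $\R$. The subgroup $\langle\rho_1,\sigma_0\rangle$ of
$\Aut(A_2(\C))$ is a non-linearizable quaternion group of order $8$.
\end{theorem}

{\it Proof}. Put $u:=(x+iy)/\sqrt2$ and $v:=(ix+y)/\sqrt2$. Then
$[v,u]=1$, $\sigma_0=\sigma$, and $\rho_0=\rho$ for $\zeta=-i$. Let
$f:=\frac12(t^3+3t)$. The polynomial $f-i$ has a double zero at $t=i$, and
$$x+fy=\frac{1-if}{\sqrt2}\,u+\frac{f-i}{\sqrt2}\,v .$$
By Lemma \ref{jet}, $E_{\Phi_0}(\CA_i)=B_i$ for $w_i=u$ and a suitable
$\lambda_i\neq0$. The element $\Phi_0$ is $\sigma$-invariant, and it lies
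in $\CA_c$ for $c\neq\pm i$. Hence $E_{\Phi_0}(A_2(\C))=A(a)$ with
$a=\lambda_i/(t-i)$.

So $\rho_1$ is an automorphism of $A_2(\C)$ of order $4$, and
$\langle\rho_1,\sigma_0\rangle=E_{\Phi_0}^{-1}GE_{\Phi_0}$. The statements
over $\C$ now follow from Theorems \ref{main} and \ref{stable}. Since
$\Phi_0$ and $\rho_0$ are defined over $\Q$, the automorphism $\rho_1$
preserves $A_2(\Q)$.

Let $A_\R:=E_{\Phi_0}(A_2(\R))$, so that $A(a)=\C\otimes_\R A_\R$. We have
to show that $\rho_0$ is not linearizable on $A_\R$. Let $H$ be a
$\rho_0$-invariant ad-nilpotent element of $A_\R$, and suppose that
$n:=\deg H>0$. Then $H$ is ad-nilpotent in $A(a)$, and Theorem \ref{rigid}
gives $\ov H=b\ell^n$. By $\rho_0$-invariance, the line $\C(t)\ell$ is
$\C(t)u$ or $\C(t)v$. Complex conjugation of the coefficients, in the
variables $t,p,x,y$, fixes $\ov H$ and interchanges these two lines. This
is a contradiction.

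So all $\rho_0$-invariant ad-nilpotent elements of $A_\R$ lie in $\R[t]$,
and in particular they commute. By Lemma \ref{linear} with $z=\rho_0^2$,
the group $\langle\rho_0\rangle$ is not linearizable on $A_\R$. $\Box$

\end{document}
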